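# A short proof of the fluctuation theorem for the extreme eigenvalues of finite rank deformations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Add a random matrix of finite rank, with delocalised eigenvectors, to a large deterministic Hermitian matrix $X_n$. Benaych-Georges, Guionnet and Maïda proved that the eigenvalues which leave the bulk fluctuate like those of small independent Gaussian matrices, and that the other extreme eigenvalues stay very close to eigenvalues of $X_n$. We give a short proof of both results, based on Sylvester's law of inertia. For the second, we open a small gap in the spectrum of $X_n$, which reduces the location of each eigenvalue to two applications of one concentration inequality. This also removes two of the three spacing conditions of the original theorem.

*Math. Subj. Class.:* 60B20, 60F05.

**Contents.** 1. Introduction. 2. Almost sure convergence. 3. Fluctuations away from the bulk. 4. The sticking eigenvalues. 5. Application to random matrices. 6. Appendix.

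## 1. Introduction

A perturbation of finite rank leaves the limiting spectral measure of a large Hermitian matrix unchanged, but it can pull a few eigenvalues out of the bulk. Baik, Ben Arous and Péché [3] found the threshold at which this happens for complex Wishart matrices, together with the fluctuations on both sides of it. The fluctuations of the outliers were then obtained for non-Gaussian sample covariance matrices in [2] and for Wigner matrices in [7]. For a general matrix with a uniformly oriented perturbation, the limits were computed in [5].

Benaych-Georges, Guionnet and Maïda [4] determined the fluctuations when the large matrix is deterministic and the perturbation is random. They showed that the outliers are governed by small Gaussian matrices and that the other extreme eigenvalues stick to those of the unperturbed matrix. For Wigner and sample covariance matrices, later work [6, 13, 14] covers deterministic and nearly critical perturbations, which we do not consider.

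In this paper we reprove the main theorem of [4], namely its Theorem 1.4, in the precise forms given there as Theorems 3.2, 3.4, 4.3, 4.4 and 4.5. One constant in Theorem 3.4 of [4] has to be corrected (see Remark 3.4).

The model is as follows. Let $X_n$ be a deterministic $n\times n$ Hermitian matrix with eigenvalues $\lambda_1\le\dots\le\lambda_n$.

**Hypothesis 1.1.** *The measures $\mu_n=\frac1n\sum_i\delta_{\lambda_i}$ have a compactly supported weak limit $\mu$. Moreover $\lambda_1\to a:=\min\operatorname{supp}\mu$ and $\lambda_n\to b:=\max\operatorname{supp}\mu$.*

The perturbation is built from a probability measure $\nu$.

**Assumption 1.2.** *The law $\nu$ has mean zero and variance one, and $\int e^{c|x|^2}d\nu(x)<\infty$ for some $c>0$. Either it is a law on $\mathbb R$ (we then set $\beta=1$), or it is a law on $\mathbb C$ with i.i.d. real and imaginary parts (we then set $\beta=2$).*

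The logarithmic Sobolev inequality assumed in [4] implies this tail condition, by Herbst's argument.

Fix real numbers $\theta_1\le\dots\le\theta_{r_0}<0<\theta_{r_0+1}\le\dots\le\theta_r$ and put $\Theta=\operatorname{diag}(\theta_1,\dots,\theta_r)$. Let $V$ be an $n\times r$ matrix such that the entries of $\sqrt n\,V$ are i.i.d. with law $\nu$. We define $U$ in one of two ways.

1. In the *i.i.d. model*, $U=V$.
2. In the *orthonormalised model*, $U$ is obtained by applying the Gram–Schmidt procedure to the columns of $V$. If these are linearly dependent, which has exponentially small probability, we take $U=V$.

We study the eigenvalues $\tilde\lambda_1\le\dots\le\tilde\lambda_n$ of
$$\widetilde X_n=X_n+R_n,\qquad R_n=U\Theta U^*.$$

The function $G(z)=\int(z-x)^{-1}d\mu(x)$ is strictly decreasing on $(-\infty,a)$ and on $(b,\infty)$. Put $\underline\theta=1/G(a^-)\le0$ and $\overline\theta=1/G(b^+)\ge0$, and
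$$\rho_\theta=\begin{cases}G^{-1}(1/\theta)&\text{if }\theta\notin[\underline\theta,\overline\theta],\\ a&\text{if }\underline\theta\le\theta<0,\\ b&\text{if }0<\theta\le\overline\theta.\end{cases}$$
The numbers of outliers to the left and to the right of the bulk will be
$$p_-=\#\{s:\theta_s<\underline\theta\},\qquad p_+=\#\{s:\theta_s>\overline\theta\}.$$
As in [4], *overwhelming probability* means probability at least $1-Ce^{-n^\eta}$ for some $C,\eta>0$.

Here is the result in outline. The precise statements are Theorems 3.3 and 4.2 and Corollary 4.3.

**Theorem 1.3.** *Under the further hypotheses of Sections 3 and 4, the following holds in both models.*

1. *The outliers, centred at their limits $\rho_{\theta_s}$ and multiplied by $\sqrt n$, converge jointly in law to the eigenvalues of independent Gaussian matrices, one for each distinct limit. If the fourth cumulant of $\nu$ vanishes, these are multiples of GOE or GUE matrices.*
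2. *Suppose that no $\theta_s$ equals $\underline\theta$ or $\overline\theta$. Then, for fixed $k$ and with overwhelming probability,*
$$|\tilde\lambda_{p_-+k}-\lambda_k|\le n^{-1+\epsilon},\qquad|\tilde\lambda_{n-p_+-k+1}-\lambda_{n-k+1}|\le n^{-1+\epsilon}.$$
*The admissible values of $\epsilon$ depend on the spacing of the $\lambda_i$ near the edges.*
3. *In particular, let $r=1$ and $\theta_1>0$. If $\theta_1>\overline\theta$, then $\tilde\lambda_n$ is asymptotically Gaussian and $\tilde\lambda_{n-k}$ sticks to $\lambda_{n-k+1}$. If $\theta_1<\overline\theta$, then $\tilde\lambda_{n-k+1}$ sticks to $\lambda_{n-k+1}$. In all cases $\tilde\lambda_k$ sticks to $\lambda_k$.*

Our starting point is a counting identity. Write $\iota(H)$ for the number of negative eigenvalues of a Hermitian matrix $H$. For every invertible Hermitian matrix $A$ (Lemma 6.1),
$$\iota(A+R_n)=\iota(A)+\iota\big(-\Theta^{-1}-U^*A^{-1}U\big)-(r-r_0).\tag{1}$$
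This identity is classical. It is a case of Haynsworth's inertia formula [11] and a form of the Birman–Schwinger principle; see [1, 16]. Its use for locating outliers is also known. Huang [12] counts the signs of the eigenvalues of the same small matrix, and Shmalo [18] uses an inertia identity for singular values.

The main simplification concerns the sticking eigenvalues. Earlier proofs study $U^*(z-X_n)^{-1}U-\Theta^{-1}$ as $z$ moves among the poles $\lambda_i$. In [4], this matrix is estimated uniformly between the poles by a grid argument. The indices are then identified, in the i.i.d. model, by a reduction to simple spectrum and an induction on the rank. Knowles and Yin [13] group the poles into clusters and count the zero crossings of the eigenvalues of the small matrix across each cluster.

We modify $X_n$ instead. Moving its first few eigenvalues down by $\delta$, and all the others up by $\delta$, opens a gap around $\lambda_k$. It moves each eigenvalue of $\widetilde X_n$ by at most $\delta$, which is the error we are allowed. We then apply (1) at the centre of the gap. We have not seen this device in the earlier proofs. It needs no estimate uniform in $z$, no genericity or continuity argument, and no induction on $r$.

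Beyond elementary linear algebra and weak convergence, we use only the Hanson–Wright inequality and the martingale central limit theorem. Both are stated in the Appendix. No result of [4] is used.

**Notations.**

- $\operatorname{tr}=\frac1n\operatorname{Tr}$. Scalars are identified with multiples of the identity.
- $\|\cdot\|$ is the operator norm and $\|\cdot\|_{HS}$ is the Hilbert–Schmidt norm.
- $\lambda_i(H)$ is the $i$th smallest eigenvalue of $H$. Thus $\lambda_i(H)<x$ if and only if $\iota(H-x)\ge i$.
- *Weyl's inequality* is the bound $|\lambda_i(H)-\lambda_i(H')|\le\|H-H'\|$.
- $H[I]$ is the principal submatrix of $H$ indexed by $I$.
- $C$ and $c$ are positive constants independent of $n$, and $o_P(1)$ tends to zero in probability.

Hypothesis 1.1 and Assumption 1.2 are in force throughout. Replacing $(X_n,\Theta)$ by $(-X_n,-\Theta)$ exchanges the two edges, and the order of the columns of $U$ plays no role in our arguments. In Sections 2 and 4 we therefore give the proofs for the lower edge only.

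## 2. Almost sure convergence

**Theorem 2.1.** *Fix $i\ge1$ and $\varepsilon>0$. With overwhelming probability, $\tilde\lambda_i$ is within $\varepsilon$ of $\rho_{\theta_i}$ if $i\le p_-$, and within $\varepsilon$ of $a$ otherwise. In particular it converges almost surely. The symmetric statement holds for the largest eigenvalues.*

Both this theorem and the sticking theorem follow from the next lemma.

**Lemma 2.2.** *Let $0<\delta_n\le1$ with $n\delta_n\to\infty$, and fix an integer $\ell\ge0$. Let $A_n$ be deterministic Hermitian matrices which, for large $n$, are invertible and satisfy*
$$\iota(A_n)=\ell,\qquad\|A_n^{-1}\|\le1/\delta_n.$$
*Suppose that $\operatorname{tr}A_n^{-1}\to\tau\in[0,\infty]$ and that $\theta_s\tau\ne-1$ for all $s$. Then, with probability at least $1-Ce^{-cn\delta_n}$,*
$$\iota(A_n+R_n)=\ell+\#\{s:\theta_s\tau<-1\}.$$

*Proof of Theorem 2.1.* Fix $z<a$ distinct from all the $\rho_{\theta_s}$. Apply the lemma to $A_n=X_n-z$, with $\ell=0$, $\tau=-G(z)$ and $\delta_n$ a small constant. By the monotonicity of $G$, it gives
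$$\#\{i:\tilde\lambda_i<z\}=\#\{s:\rho_{\theta_s}<z\}$$
with overwhelming probability. If $i\le p_-$, take one such $z$ on each side of $\rho_{\theta_i}$. If $i>p_-$, taking $z$ close to $a$ gives the lower bound. For the upper bound, interlacing gives $\tilde\lambda_i\le\lambda_{i+r}$, and $\lambda_{i+r}\to a$ because $a\in\operatorname{supp}\mu$. $\square$

*Proof of Lemma 2.2.* Put $\tau_n=\operatorname{tr}A_n^{-1}$ and $w_n=1+\operatorname{tr}|A_n^{-1}|$. The negative eigenvalues contribute at most $\ell/(n\delta_n)$ in modulus to either trace, so $w_n=1+\tau_n+o(1)$. Hence $|\theta_s^{-1}+\tau_n|/w_n$ has a positive limit for each $s$; this limit is $1$ if $\tau=\infty$.

There is therefore $\varepsilon>0$ such that, for large $n$, every diagonal entry of $-\Theta^{-1}-\tau_n$ exceeds $\varepsilon w_n$ in modulus. On the other hand, Proposition 6.2 gives
$$\|U^*A_n^{-1}U-\tau_n\|\le\varepsilon w_n$$
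with probability at least $1-Ce^{-cn\delta_n}$. On this event and for large $n$, Weyl's inequality yields
$$\iota(-\Theta^{-1}-U^*A_n^{-1}U)=\iota(-\Theta^{-1}-\tau_n)=(r-r_0)+\#\{s:\theta_s\tau<-1\}.$$
We conclude by (1). $\square$

## 3. Fluctuations away from the bulk

### 3.1. Statement of the result

In this section $X_n$ is real when $\beta=1$. The same convention is in force in [4]; see Theorem 6.4 there.

Let $\alpha_1<\dots<\alpha_q$ be the distinct values of the $\theta_s$ outside $[\underline\theta,\overline\theta]$. Set
$$\rho_j=\rho_{\alpha_j},\qquad I_j=\{s:\theta_s=\alpha_j\},\qquad k_j=|I_j|,\qquad s_j=\#\{s:\theta_s<\alpha_j\}.$$
Let $t_j=s_j$ if $\alpha_j<0$, and $t_j=n-r+s_j$ if $\alpha_j>0$. The rescaled outliers are
$$\gamma_{j,i}=\sqrt n\,(\tilde\lambda_{t_j+i}-\rho_j),\qquad1\le j\le q,\quad1\le i\le k_j.$$

**Hypothesis 3.1.** *For each $j$, the matrix $B_j=(\rho_j-X_n)^{-1}$ satisfies $\sqrt n\,(\operatorname{tr}B_j-G(\rho_j))\to0$.*

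Put $h_j=-G'(\rho_j)=\int(\rho_j-x)^{-2}d\mu(x)$. Define $B_j^\circ$ and $c_j\ge0$ by
$$\begin{array}{lll}B_j^\circ=B_j,&c_j^2=1/h_j&\text{in the i.i.d. model,}\\[3pt]B_j^\circ=B_j-\operatorname{tr}B_j,\quad&c_j^2=(h_j-\alpha_j^{-2})/h_j^2\quad&\text{in the orthonormalised model.}\end{array}$$
The fourth cumulant of $\nu$ is $\kappa_4=\int|x|^4d\nu-1-2/\beta$.

**Hypothesis 3.2.** *If $\kappa_4\ne0$, then $\frac1n\sum_i(B_j^\circ)_{ii}^2$ has a limit $\omega_j$ for each $j$.*

If $\kappa_4=0$, nothing is required and we set $\omega_j=0$.

Let $W_1,\dots,W_q$ be independent Hermitian matrices of sizes $k_1,\dots,k_q$, with independent centred Gaussian entries on and above the diagonal. Above the diagonal, the entries of $W_j$ are $c_j$ times standard real ($\beta=1$) or complex ($\beta=2$) Gaussian variables. On the diagonal, they have variance
$$\frac2\beta\,c_j^2+\frac{\kappa_4\,\omega_j}{h_j^2}.\tag{2}$$
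The proof shows that (2) is nonnegative. When $\kappa_4=0$, the matrix $W_j$ is $c_j$ times a $\mathrm{GOE}(k_j)$ or $\mathrm{GUE}(k_j)$ matrix.

**Theorem 3.3.** *Under Hypotheses 3.1 and 3.2, the vector $(\gamma_{j,i})_{j,i}$ converges in law to $(\lambda_i(W_j))_{j,i}$.*

**Remark 3.4.** This covers Theorems 3.2 and 3.4 of [4], with the eigenvalues listed in increasing order on both sides. In [4], the second term of (2) is printed as $\kappa_4\omega_j/h_j$ and is attributed to an independent diagonal matrix. Since it can be negative, it should be read as a correction to the diagonal variance.

The denominator must also be $h_j^2$. To see this, take $X_n=0$, $r=1$ and $\theta_1=\theta$ in the i.i.d. model. Then $h_1=\omega_1=\theta^{-2}$. The outlier is $\theta\|V\|^2$, and its rescaled variance is $\theta^2(2/\beta+\kappa_4)$, in agreement with (2).

### 3.2. Proof of Theorem 3.3

*Step 1: the Gaussian matrices.* Set
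$$Z_j=\sqrt n\,(U^*B_jU-\operatorname{tr}B_j),\qquad Y_j=\sqrt n\,(V^*B_j^\circ V-\operatorname{tr}B_j^\circ).$$
By Hypothesis 1.1, $\|B_j\|$ is bounded for large $n$, $\operatorname{tr}B_j\to1/\alpha_j$ and $\operatorname{tr}B_j^2\to h_j$. Hence $\operatorname{tr}[(B_j^\circ)^2]\to h_j^2c_j^2$. By Proposition 6.3, $Y_j$ converges in law and $Y_j[I_j]\Rightarrow h_jW_j$. The blocks $Y_j[I_j]$ involve disjoint sets of columns of $V$, so they are independent.

In the i.i.d. model, $Z_j=Y_j$. In the orthonormalised model, $U=VT$ with $T=1+o_P(1)$, by (7) below. When $V$ has full rank, $U^*U=1$ and so $Z_j=\sqrt n\,U^*B_j^\circ U=T^*Y_jT$. In both models, therefore, the $Z_j$ are tight and
$$(Z_j[I_j])_{j\le q}\Rightarrow(h_jW_j)_{j\le q}.\tag{3}$$

*Step 2: a congruence.* Fix $j$ and $x\in\mathbb R$, and let $z=\rho_j+x/\sqrt n$. In operator norm,
$$(z-X_n)^{-1}=B_j-\frac x{\sqrt n}B_j^2+O(1/n).$$
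Proposition 6.2 gives $U^*U=1+o_P(1)$ and $U^*B_j^2U=h_j+o_P(1)$. Together with Hypothesis 3.1, this yields
$$M:=U^*(z-X_n)^{-1}U-\Theta^{-1}=(\alpha_j^{-1}-\Theta^{-1})+\frac{Z_j-xh_j+o_P(1)}{\sqrt n}.$$
Let $D$ be the diagonal matrix with entries $n^{1/4}$ on $I_j$ and $1$ elsewhere. The diagonal entries of $\alpha_j^{-1}-\Theta^{-1}$ vanish exactly on $I_j$, so
$$DMD=(Z_j[I_j]-xh_j)\oplus\Delta_j+o_P(1),\qquad\Delta_j=\operatorname{diag}(\alpha_j^{-1}-\theta_s^{-1})_{s\notin I_j},\tag{4}$$
and $\Delta_j$ is invertible. By Sylvester's law of inertia, $\iota(DMD)=\iota(M)$.

*Step 3: counting.* For large $n$ there are two cases.

- If $\alpha_j<0$, then $\iota(X_n-z)=0$ and $\iota(\Delta_j)=s_j+r-r_0$.
- If $\alpha_j>0$, then $\iota(X_n-z)=n$ and $\iota(\Delta_j)=s_j-r_0$.

In both cases, (1) with $A=X_n-z$ becomes
$$N_j(x):=\iota(\widetilde X_n-z)-t_j=\iota(DMD)-\iota(\Delta_j).$$

Let $\mathcal S$ be the set of $x$ for which all the matrices $W_j-x$ are almost surely invertible. Its complement is countable. The function $\iota$ is locally constant at invertible matrices. So (3), (4) and the continuous mapping theorem give $N_j(x)\Rightarrow\iota(W_j-x)$, jointly for finitely many pairs $(j,x)$ with $x\in\mathcal S$.

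Since $\gamma_{j,i}<x$ if and only if $N_j(x)\ge i$, we obtain, for all $x_{j,i}\in\mathcal S$,
$$\mathbb P\big(\gamma_{j,i}<x_{j,i}\text{ for all }j,i\big)\longrightarrow\mathbb P\big(\lambda_i(W_j)<x_{j,i}\text{ for all }j,i\big).$$
As $\mathcal S$ is dense, this is convergence in law. $\square$

## 4. The sticking eigenvalues

### 4.1. Statement of the results

Fix an integer $p\ge1$ and a positive sequence $\delta_n\to0$ with $n\delta_n\to\infty$.

**Hypothesis 4.1.** *At the edge $a$, we require*
$$\limsup_{n\to\infty}\frac1n\sum_{i>p}\frac1{\lambda_i-\lambda_p+\delta_n}\le\frac1{|\underline\theta|}.$$
*At the edge $b$, we require the same with $\lambda_{n-p+1}-\lambda_{n-i+1}$ in place of $\lambda_i-\lambda_p$ and $\overline\theta$ in place of $\underline\theta$. The condition is empty when the threshold is zero.*

**Theorem 4.2.** *Suppose that Hypothesis 4.1 holds at $a$ and that no $\theta_s$ equals $\underline\theta$. Then, in both models,*
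$$\mathbb P\Big(\max_{1\le k\le p}|\tilde\lambda_{p_-+k}-\lambda_k|>\delta_n\Big)\le Ce^{-cn\delta_n}.$$
*If the hypothesis holds at $b$ and no $\theta_s$ equals $\overline\theta$, the same bound holds for the differences $\tilde\lambda_{n-p_+-k+1}-\lambda_{n-k+1}$.*

The spacing hypothesis of [4] consists of three conditions. The first is that, for some $\alpha\in(0,1)$ and some integers $m_n\to\infty$ with $m_n=O(n^\alpha)$,
$$\liminf_{n\to\infty}\frac1n\sum_{i>m_n}\frac1{\lambda_p-\lambda_i}\ge\frac1{\underline\theta}.\tag{5}$$
The other two bound the sums of $(\lambda_p-\lambda_i)^{-2}$ and $(\lambda_p-\lambda_i)^{-4}$. We do not need them.

**Corollary 4.3.** *Suppose that (5) holds and that no $\theta_s$ equals $\underline\theta$. Then, in both models and for every $\alpha'>\alpha$, the quantity*
$$n^{1-\alpha'}\max_{1\le k\le p}|\tilde\lambda_{p_-+k}-\lambda_k|$$
*is at most $1$ with overwhelming probability and tends to zero almost surely. The symmetric statement holds at $b$.*

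This contains the three sticking theorems of [4].

- For Theorem 4.3 there, take $p=r$ and $k=i-p_-$, where $p_-<i\le r_0$.
- Theorem 4.4 there is the case $r=1$, $\theta_1<0$. Here $p_+=0$, while $p_-=1$ if $\theta_1<\underline\theta$ and $p_-=0$ otherwise.
- Theorem 4.5 there is the convergence in probability, in the i.i.d. model, for the smaller range $k\le p-p_--r$ and its analogue at $b$.

### 4.2. Proofs

*Proof of Theorem 4.2.* Fix $k\le p$ and $\ell\in\{k-1,k\}$. Let $(e_i)$ be an orthonormal basis with $X_ne_i=\lambda_ie_i$. Define $A^{(\ell)}$ by
$$A^{(\ell)}e_i=\begin{cases}(\lambda_i-\lambda_k-\delta_n)\,e_i&\text{if }i\le\ell,\\(\lambda_i-\lambda_k+\delta_n)\,e_i&\text{if }i>\ell.\end{cases}$$
Its first $\ell$ eigenvalues are at most $-\delta_n$, and the others are at least $\delta_n$. Thus $\iota(A^{(\ell)})=\ell$ and $\|(A^{(\ell)})^{-1}\|\le1/\delta_n$. Moreover,
$$\operatorname{tr}\big[(A^{(\ell)})^{-1}\big]=\frac1n\sum_{i>p}\frac1{\lambda_i-\lambda_k+\delta_n}+O\Big(\frac p{n\delta_n}\Big).$$

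This trace tends to $\tau=1/|\underline\theta|\in(0,\infty]$. Indeed, its upper limit is at most $\tau$ by Hypothesis 4.1, since $\lambda_k\le\lambda_p$. For any fixed $z<a$ we have $\lambda_k-\delta_n>z$ for large $n$, so its lower limit is at least $-G(z)$. This bound increases to $\tau$ as $z\uparrow a$.

Now $\theta_s\tau\ne-1$ because $\theta_s\ne\underline\theta$, and $\theta_s\tau<-1$ exactly when $\theta_s<\underline\theta$. By Lemma 2.2, with probability at least $1-Ce^{-cn\delta_n}$, we have $\iota(A^{(\ell)}+R_n)=\ell+p_-$ for both values of $\ell$. In particular,
$$\lambda_{p_-+k}(A^{(k)}+R_n)<0\le\lambda_{p_-+k}(A^{(k-1)}+R_n).$$
Both matrices are at distance $\delta_n$ from $\widetilde X_n-\lambda_k$ in operator norm. Weyl's inequality therefore gives
$$-\delta_n\le\tilde\lambda_{p_-+k}-\lambda_k<\delta_n.$$
A union bound over $k\le p$ finishes the proof. $\square$

*Proof of Corollary 4.3.* Choose $\alpha''$ with $\alpha<\alpha''<\min(\alpha',1)$, and let $\delta_n=n^{-1+\alpha''}$. Then
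$$\frac1n\sum_{i>p}\frac1{\lambda_i-\lambda_p+\delta_n}\le\frac{m_n}{n\delta_n}+\frac1n\sum_{i>m_n}\frac1{\lambda_i-\lambda_p},$$
and $m_n/(n\delta_n)\to0$. So (5) implies Hypothesis 4.1. By Theorem 4.2, the quantity in the corollary is at most $n^{\alpha''-\alpha'}$ outside an event of probability at most $Ce^{-cn^{\alpha''}}$. The Borel–Cantelli lemma gives the almost sure convergence. $\square$

**Remark 4.4.** For $p=1$, Hypothesis 4.1 is also necessary for the conclusion of Theorem 4.2 to hold for all noncritical perturbations. Suppose that the average in the hypothesis tends to $\tau>1/|\underline\theta|$ along a subsequence. Take $r=1$ and $\theta_1\in(\underline\theta,0)$ with $\theta_1\tau<-1$, so that $p_-=0$. Along this subsequence, Lemma 2.2 applied to $X_n-\lambda_1+\delta_n$ gives $\tilde\lambda_1<\lambda_1-\delta_n$ with probability tending to one.

## 5. Application to random matrices

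This section is not needed for Theorem 1.3. Let $X_n$ be random and independent of $V$, and suppose that the limit relations in our hypotheses hold in probability. Then Theorem 3.3 remains true, and the estimates of Theorems 2.1 and 4.2 hold with probability tending to one. The argument is that of [4, Section 5]: every subsequence has a further subsequence along which the hypotheses hold almost surely, and one conditions on $(X_n)$.

Hypothesis 4.1 follows quickly from eigenvalue rigidity. For example, let $X_n$ be a Wigner matrix such that the entries of $\sqrt n\,X_n$ are centred, have variance one and have uniformly subexponential tails. Let $x_i$ be the $i/n$ quantile of the semicircle law $\mu$, so that $x_i+2\asymp(i/n)^{2/3}$. By [9, Theorem 2.2], for every $\eta>0$,
$$\mathbb P\big(\max_i|\lambda_i-x_i|\le n^{-2/3+\eta}\big)\to1.$$

Fix $\epsilon\in(0,1)$, and take $\eta=\epsilon/4$ and $\delta_n=n^{-1+\epsilon}$. On this event, $\lambda_i-\lambda_p\ge(1-o(1))(x_i+2)$ uniformly in $i>n^{\epsilon/2}$. The average in Hypothesis 4.1 is thus at most
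$$n^{-\epsilon/2}+(1+o(1))\int\frac{d\mu(x)}{x+2}=\frac1{|\underline\theta|}+o(1).$$
Hence sticking holds at the scale $n^{-1+\epsilon}$ for every $\epsilon>0$, in both models and for noncritical perturbations of any fixed rank.

## 6. Appendix

### 6.1. Inertia formula

**Lemma 6.1.** *Identity (1) holds for every invertible Hermitian matrix $A$ and every $n\times r$ matrix $U$.*

*Proof.* Consider the Hermitian form $x^*Ax+2\operatorname{Re}(x^*Uy)-y^*\Theta^{-1}y$ on $\mathbb C^n\oplus\mathbb C^r$. Completing the square in $y$ writes it as
$$x^*(A+U\Theta U^*)x-(y-\Theta U^*x)^*\Theta^{-1}(y-\Theta U^*x).$$
Completing the square in $x$ writes it as
$$(x+A^{-1}Uy)^*A(x+A^{-1}Uy)+y^*(-\Theta^{-1}-U^*A^{-1}U)y.$$
By Sylvester's law, the two expressions have the same number of negative squares. Since $\iota(-\Theta^{-1})=r-r_0$, this is (1). $\square$

### 6.2. Concentration estimate

We first reduce to real quadratic forms. Let $g$ be the vector obtained by stacking the columns of $\sqrt n\,V$. Put $\xi=g$ if $\beta=1$, and $\xi=\sqrt2\,(\operatorname{Re}g,\operatorname{Im}g)$ if $\beta=2$. The $N=\beta rn$ coordinates of $\xi$ are real, i.i.d., centred and sub-Gaussian, with variance one.

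For Hermitian matrices $H$ and $B$ of sizes $r$ and $n$, let $K=H^{\mathsf T}\otimes B$. Then
$$n\operatorname{Tr}\big[H(V^*BV-\operatorname{tr}B)\big]=g^*Kg-\operatorname{Tr}K=\xi^{\mathsf T}Q\xi-\operatorname{Tr}Q,\tag{6}$$
where, with real and imaginary parts taken entrywise,
$$Q=\operatorname{Re}K\quad(\beta=1),\qquad Q=\frac12\begin{pmatrix}\operatorname{Re}K&-\operatorname{Im}K\\\operatorname{Im}K&\operatorname{Re}K\end{pmatrix}\quad(\beta=2).$$
The matrix $Q$ is real symmetric, with $\|Q\|\le\|H\|\|B\|$ and $\|Q\|_{HS}\le\|H\|_{HS}\|B\|_{HS}$.

The Hanson–Wright inequality [17, Theorem 1.1] states that, for some $c>0$ depending only on $\nu$ and for all $t>0$,
$$\mathbb P\big(|\xi^{\mathsf T}Q\xi-\operatorname{Tr}Q|>t\big)\le2\exp\Big(-c\min\Big\{\frac{t^2}{\|Q\|_{HS}^2},\frac t{\|Q\|}\Big\}\Big).$$

**Proposition 6.2.** *Let $\varepsilon>0$ and $0<\delta\le1$. Let $B$ be a deterministic Hermitian matrix with $\|B\|\le1/\delta$, and put $w=1+\operatorname{tr}|B|$. In both models,*
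$$\mathbb P\big(\|U^*BU-\operatorname{tr}B\|>\varepsilon w\big)\le Ce^{-cn\delta},$$
*where $C$ and $c$ depend only on $\varepsilon$, $r$ and $\nu$.*

*Proof.* If $\|H\|_{HS}=1$, then $\|Q\|\le1/\delta$ and
$$\|Q\|_{HS}^2\le\|B\|\operatorname{Tr}|B|\le nw/\delta.$$
For $t=\varepsilon nw/r$, the Hanson–Wright bound is therefore at most $2e^{-cn\delta}$. Letting $H$ run over an orthonormal basis of the $r^2$-dimensional real space of Hermitian matrices proves the claim for $V$.

In the orthonormalised model, $U=VT$, where $T^{-1}$ is the upper triangular Cholesky factor of $V^*V$ when $V$ has full rank. Near $V^*V=1$, the matrix $T$ is a continuous function of $V^*V$, equal to $1$ at $1$. The claim for $V$, with $B=1$ and $\delta=1$, thus gives for each $\eta>0$
$$\mathbb P\big(\operatorname{rank}V<r\ \text{ or }\ \|T-1\|>\eta\big)\le Ce^{-cn}.\tag{7}$$
Let $\eta\le1$. If $\|T-1\|\le\eta$ and $\|V^*BV-\operatorname{tr}B\|\le\eta w$, then $\|V^*BV\|\le2w$ and
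$$\|U^*BU-V^*BV\|\le(2\eta+\eta^2)\,2w\le6\eta w.$$
It remains to take $\eta=\min(1,\varepsilon/7)$. $\square$

### 6.3. Central limit theorem for quadratic forms

The next result is of a classical type, and so is the martingale method used for it; see [8] and [2, Section 7]. We include a full proof.

**Proposition 6.3.** *Let $B=B_n$ be deterministic Hermitian matrices of bounded norm, real if $\beta=1$. Suppose that $\operatorname{tr}B^2\to\sigma^2$ and $\frac{\kappa_4}n\sum_iB_{ii}^2\to\kappa_4\omega$. Then $\sqrt n\,(V^*BV-\operatorname{tr}B)$ converges in law to a centred Gaussian Hermitian matrix $Y$, real if $\beta=1$. For every Hermitian $H$, real if $\beta=1$,*
$$\operatorname{Var}\operatorname{Tr}(HY)=v(H):=\frac2\beta\,\sigma^2\operatorname{Tr}H^2+\kappa_4\,\omega\sum_sH_{ss}^2.$$
*Equivalently, the entries of $Y$ on and above the diagonal are independent. Those above it are $\sigma$ times standard real or complex Gaussian variables, and those on it have variance $2\sigma^2/\beta+\kappa_4\omega$.*

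*Proof.* By (6) and the Cramér–Wold device, it suffices to show that $n^{-1/2}(\xi^{\mathsf T}Q\xi-\operatorname{Tr}Q)\Rightarrow\mathcal N(0,v(H))$ for each fixed $H$. Note that $\|Q\|$ is bounded.

For every real symmetric matrix $P$, expanding the square gives
$$\operatorname{Var}(\xi^{\mathsf T}P\xi)=2\|P\|_{HS}^2+(\mathbb E\xi_1^4-3)\sum_iP_{ii}^2\le C\|P\|_{HS}^2.\tag{8}$$
Here $\mathbb E\xi_1^4-3=\beta\kappa_4$, $\|Q\|_{HS}^2=\|K\|_{HS}^2/\beta$ and $\sum_iQ_{ii}^2=\sum_iK_{ii}^2/\beta$. Hence $n^{-1}\operatorname{Var}(\xi^{\mathsf T}Q\xi)\to v(H)$.

Let $L$ be the strictly lower triangular part of $Q$. Then
$$\xi^{\mathsf T}Q\xi-\operatorname{Tr}Q=\sum_{i=1}^Nd_i,\qquad d_i=Q_{ii}(\xi_i^2-1)+2\xi_i(L\xi)_i,$$
and the $d_i$ are martingale differences. Put $S=\sum_i\mathbb E[d_i^2\mid\xi_1,\dots,\xi_{i-1}]$. The martingale central limit theorem [10, Corollary 3.1] gives the required convergence provided that
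$$n^{-2}\sum_i\mathbb Ed_i^4\to0\qquad\text{and}\qquad S/n\to v(H)\ \text{in probability}.$$

The first condition holds because $\mathbb E(L\xi)_i^4\le C(\sum_jL_{ij}^2)^2\le C\|Q\|^4$, so that $\mathbb Ed_i^4\le C$.

For the second, we have $\mathbb ES=\operatorname{Var}(\xi^{\mathsf T}Q\xi)$, so we need only show that $\operatorname{Var}S=o(n^2)$. With $y=(Q_{ii})_{i\le N}$,
$$S=(\mathbb E\xi_1^4-1)\|y\|^2+4(\mathbb E\xi_1^3)\,y^{\mathsf T}L\xi+4\,\xi^{\mathsf T}L^{\mathsf T}L\xi.$$
By (8),
$$\operatorname{Var}S\le C\big(\|L^{\mathsf T}y\|^2+\|L^{\mathsf T}L\|_{HS}^2\big)\le Cn\big(\|L\|^2+\|L\|^4\big).$$

Finally, $\|L\|\le\lceil\log_2N\rceil\,\|Q\|$, by the dyadic argument for triangular truncation [15]. Split the indices into two consecutive halves. Then $L$ is the sum of a rectangular block of $Q$, of norm at most $\|Q\|$, and the direct sum of the strictly lower triangular parts of two principal submatrices of size at most $\lceil N/2\rceil$. The bound follows by induction on $N$. Thus $\operatorname{Var}S=O(n\log^4n)$. $\square$
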